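\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conclusion*}{Conclusion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\baselineskip13.5pt

\title[A short proof of K{\i}zmaz's transfer theorem]{A Short Proof of K{\i}zmaz's Generalization of the Hall-Wielandt Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. K{\i}zmaz proved that $N_G(P)$ controls $p$-transfer in $G$ provided that the tame intersections lying strictly between $Z_{p-1}(P)$ and $P$ have $p$-nilpotent normalizers. We give a short proof, which evaluates the transfer once, as a sum over the Sylow subgroups containing a suitable element. It needs only Sylow's theorems, elementary properties of $p$-groups and the transfer evaluation formula. The same argument proves the version in which $Z_{p-1}(P)$ is replaced by the norm of $P$.
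\end{abstract}
\maketitle

\section{Introduction}

All groups in this note are finite, and our notation follows \cite{Isaacs}. Fix a group $G$, a prime $p$ and $P\in Syl_p(G)$. We write $G/A^p(G)$ for the largest abelian $p$-quotient of $G$, and $Z_k(P)$ for the terms of the upper central series of $P$, starting with $Z_0(P)=1$. A subgroup $N$ containing $P$ \textit{controls $p$-transfer} in $G$ if $N/A^p(N)\cong G/A^p(G)$. A group is \textit{$p$-nilpotent} if it has a normal $p$-complement.

Burnside's theorem that $N_G(P)$ controls $p$-transfer when $P$ is abelian was extended by Hall and Wielandt as follows (see \cite[Section 14.4]{Hall}).

\begin{theorem}[Hall-Wielandt]\label{HW}
$N_G(P)$ controls $p$-transfer in $G$ whenever $Z_{p-1}(P)=P$.
\end{theorem}

Yoshida \cite[Theorem 4.2]{Yoshida} reached the same conclusion for every $P$ that does not map onto $\mathbb Z_p\wr\mathbb Z_p$. K{\i}zmaz found an extension that restricts the Sylow intersections instead of the structure of $P$. For $Q\in Syl_p(G)$, the intersection $D=P\cap Q$ is called \textbf{tame} if $N_P(D)$ and $N_Q(D)$ both belong to $Syl_p(N_G(D))$. Our purpose is to give a simpler proof of his main theorem.

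\begin{theorem}\cite[Theorem 1.3]{Kizmaz}\label{main}
If $N_G(D)$ is $p$-nilpotent for all tame intersections $D=P\cap Q$ with $Z_{p-1}(P)<D<P$, then $N_G(P)$ controls $p$-transfer in $G$.
\end{theorem}

The only earlier proof known to us is that of \cite{Kizmaz}. It uses Alperin's fusion theorem to show that the characteristic subgroups of $P$ containing $Z_{p-1}(P)$ are weakly closed. It then argues by induction on $|G|$, invoking the weak closure form of the Hall-Wielandt theorem to make $Z_{p-1}(P)$ normal in $G$. Finally it lifts control of transfer from $G/Z_{p-1}(P)$ to $G$, using the transitivity of the transfer, the Mackey formula and a commutator expansion of a $p$th power.

None of these tools is used here. We show directly that a failure of control produces a Sylow intersection $D<P$ and a nontrivial commutator $[u,t,\ldots,t]$ of weight $p$, where $u\in D$ and where $t$ may be chosen freely among the elements of order $p$ modulo $D$ in $N_P(D)$. This freedom forces $Z_{p-1}(P)<D$, and then the hypothesis applies.

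Let $Z^*(P)$ be the \textit{norm} of $P$, the subgroup of all elements that normalize every subgroup of $P$. The second main result of \cite{Kizmaz}, whose proof there also relies on Yoshida's theorem, follows from our argument with a few additional lines.

\begin{theorem}\cite[Theorem 1.8]{Kizmaz}\label{norm}
If $N_G(D)$ is $p$-nilpotent for all tame intersections $D=P\cap Q$ with $Z^*(P)<D<P$, then $N_G(P)$ controls $p$-transfer in $G$.
\end{theorem}

\begin{remark}
The individual devices below are classical. Evaluating the transfer at an element of least order outside a subgroup of index $p$, and collecting terms into products $uu^t\cdots u^{t^{p-1}}$, are familiar from proofs of Yoshida's theorem; see \cite{Yoshida}, \cite{Harada}, \cite[Chapter 10]{Isaacs} and \cite[Section 3]{DGPS}. Both are used in \cite{Kizmaz}, as is the choice of $t$ inside the norm. The commutators $[u,t,\ldots,t]$ already occur in the work of Hall and Wielandt. Lemma \ref{conj} adapts the induction that underlies Alperin's theorem \cite{Alperin} and the proof of Frobenius' normal complement theorem in \cite[Chapter 5]{Isaacs}. Our contribution is to arrange the computation by Sylow intersections, as in Lemma \ref{key}, so that all the reductions become unnecessary.
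\end{remark}

\section{Preliminaries}

We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and we write $[x,y;k]$ for the left-normed commutator $[x,y,\ldots,y]$ with $k$ copies of $y$. The Frattini subgroup of a $p$-group $D$ is $\Phi(D)=D'D^p$. In particular, $\Phi(D)\leq\Phi(Q)$ whenever $D$ is a subgroup of a $p$-group $Q$.

The only fact about the transfer that we quote is its evaluation formula.

\begin{theorem}\cite[Chapter 5]{Isaacs}\label{eval}
Let $N\leq G$. The transfer $v:G\to N/N'$ is a homomorphism, and for $u\in G$ we have
$$v(u)=\prod_g gu^{n_g}g^{-1}N'.$$
Here $Ng$ runs over representatives of the orbits of $\langle u\rangle$ on the right cosets of $N$, and $n_g$ is the length of the orbit of $Ng$, so that $gu^{n_g}g^{-1}\in N$.
\end{theorem}

The next lemma is standard. We regard a homomorphism from $N$ to the additive group $\mathbb F_p$ also as a map on $N/N'$.

\begin{lemma}\label{lambda}
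If $P\leq N\leq G$ and $N$ does not control $p$-transfer in $G$, then there is a nonzero homomorphism $\lambda:N\to\mathbb F_p$ with $\lambda\circ v=0$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Since $G=PA^p(G)$, the group $G/A^p(G)$ is a quotient of $N/A^p(N)$. As the two are not isomorphic, $G/A^p(G)$ has smaller order. Hence the homomorphism $G\to N/A^p(N)$ induced by $v$ is not surjective, and its image lies in a subgroup of index $p$.
\end{proof}

The hypothesis on tame intersections enters only through the following lemma.

\begin{lemma}\label{conj}
Let $Z\leq P$, and suppose that every tame intersection of $P$ with a Sylow $p$-subgroup that lies strictly between $Z$ and $P$ has a $p$-nilpotent normalizer. If $Q\in Syl_p(G)$ and $Z<P\cap Q$, then $Q=P^c$ for some $c\in C_G(P\cap Q)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Put $D=P\cap Q$. We use induction on $|P:D|$, the case $D=P$ being trivial. Let $D<P$, and write $H=N_G(D)$, $C=C_G(D)$ and $\mathcal O=\{P^c\mid c\in C\}$. Then
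\begin{equation}\label{link}
A\in\mathcal O,\quad B\in Syl_p(G),\quad D<A\cap B\quad\Longrightarrow\quad B\in\mathcal O.
\end{equation}
Indeed, after conjugating by an element of $C$ we may take $A=P$, and then the inductive hypothesis applies because $C_G(P\cap B)\leq C$.

Choose $A\in Syl_p(G)$ containing a Sylow $p$-subgroup of $H$ that contains $N_P(D)$. As $D<N_P(D)\leq P\cap A$, we have $A\in\mathcal O$ by \eqref{link}. So $P$ is conjugate to $A$ under $C\leq H$, and therefore $N_P(D)\in Syl_p(H)$. Pick $h\in H$ with $N_Q(D)\leq P^h$. Since $D<N_Q(D)\leq P^h\cap Q$, it is enough by \eqref{link} to show that $P^h\in\mathcal O$.

If $D<P\cap P^h$, this is \eqref{link} again. Otherwise $D=P\cap P^h$, and this intersection is tame because $N_{P^h}(D)=N_P(D)^h$. Thus $H$ has a normal $p$-complement, which centralizes the normal $p$-subgroup $D$. Hence $H=N_P(D)C$, and $P^h\in\mathcal O$.
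\end{proof}

\section{Main Results}

The following lemma contains the whole transfer computation. It makes no assumption on $P$ or on the Sylow intersections.

\begin{lemma}\label{key}
Suppose that $N_G(P)$ does not control $p$-transfer in $G$. Then there are $D<P$ and $u\in D$ with the following property: for every $t\in N_P(D)\setminus D$ with $t^p\in D$, there is $Q\in Syl_p(G)$ such that
$$P\cap Q=D\qquad\text{and}\qquad [u,t;p-1]\notin\Phi(Q).$$
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $N=N_G(P)$, and take $\lambda$ from Lemma \ref{lambda}. For each Sylow subgroup $Q=P^g$, define a homomorphism $\lambda_Q:Q\to\mathbb F_p$ by $\lambda_Q(x)=\lambda(gxg^{-1})$. This does not depend on the choice of $g$, since $\lambda$ is constant on the conjugacy classes of $N$. Consequently $\lambda_{Q^h}(x^h)=\lambda_Q(x)$ for all $h\in G$.

As $|N:P|$ is prime to $p$, the map $\lambda$ is nonzero on $P$. Choose $u\in P$ of least order with $\lambda(u)\neq0$, and apply $\lambda$ to the formula in Theorem \ref{eval}. If $n_g>1$, then $gu^{n_g}g^{-1}$ is a $p$-element of $N$ of smaller order than $u$. It therefore lies in $P$, and $\lambda$ vanishes on it. The remaining cosets $Ng$ are those fixed by $u$, and they correspond to the Sylow subgroups $P^g$ containing $u$. Thus
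$$0=\lambda(v(u))=\sum_{u\in Q\in Syl_p(G)}\lambda_Q(u).$$
The term $Q=P$ is nonzero. Sorting the other terms according to $P\cap Q$, we find $D<P$ with $u\in D$ such that
\begin{equation}\label{sum}
\sum_{Q\in\mathcal S}\lambda_Q(u)\neq0,\qquad\text{where }\mathcal S=\{Q\in Syl_p(G)\mid P\cap Q=D\}.
\end{equation}

Now let $t\in N_P(D)\setminus D$ with $t^p\in D$. Then $\langle t\rangle$ permutes $\mathcal S$ by conjugation. Each $Q\in\mathcal S$ contains $t^p$ but not the $p$-element $t$, so all orbits have length $p$. The orbit of $Q$ contributes
$$\sum_{i=0}^{p-1}\lambda_{Q^{t^{-i}}}(u)=\lambda_Q\bigl(uu^t\cdots u^{t^{p-1}}\bigr)=\lambda_Q([u,t;p-1])$$
to \eqref{sum}. For the last equality, note that $\lambda_Q$ vanishes on $\Phi(D)$, and that the linear map $\tau$ induced by $t$ on the $\mathbb F_p$-space $D/\Phi(D)$ satisfies $1+\tau+\cdots+\tau^{p-1}=(\tau-1)^{p-1}$. Some orbit contributes a nonzero amount, and for $Q$ in that orbit we get $[u,t;p-1]\notin\Phi(Q)$.
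\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Write $Z=Z_{p-1}(P)$. Suppose that the conclusion fails, and take $D$ and $u$ from Lemma \ref{key}. Choose $t\in N_P(D)\setminus D$ with $t^p\in D$, taking $t\in Z$ if $Z\nleq D$. This is possible because $D<N_P(D)$, and because $D<N_{DZ}(D)=DN_Z(D)$ when $Z\nleq D$. The lemma gives $Q\in Syl_p(G)$ with $P\cap Q=D$ and
$$w=[u,t;p-1]\notin\Phi(Q).$$

If $u$ or $t$ were in $Z$, we would have $[u,t]\in Z_{p-2}(P)$ and hence $w=1$. So neither is in $Z$.

Now $t\notin Z$ gives $Z\leq D$, and then $u\notin Z$ gives $Z<D$. By Lemma \ref{conj}, $Q=P^c$ for some $c\in C_G(D)$. Since $w\in D\cap P'$, we obtain $w=w^c\in Q'\leq\Phi(Q)$, a contradiction.
\end{proof}

\begin{remark}
Lemma \ref{conj} uses the $p$-nilpotency of $N_G(D)$ only to get $N_G(D)=N_P(D)C_G(D)$. So it suffices throughout to assume that $N_G(D)/C_G(D)$ is a $p$-group for the tame intersections in question, a refinement also noted in \cite{Kizmaz}.
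\end{remark}

\section{Applications}

Theorem \ref{HW} was not used above, and it is immediate from Lemma \ref{key}, since $[u,t;p-1]=1$ in a group of class less than $p$. The same lemma also handles the norm, for all primes.

\begin{proof}[\textbf{Proof of Theorem \ref{norm}}]
Write $Z=Z^*(P)$, a normal subgroup of $P$, and suppose that the conclusion fails. Choose $D$, $u$, $t$, $Q$ and $w$ as in the first paragraph of the proof of Theorem \ref{main}; in particular $w\notin\Phi(D)$. The last paragraph of that proof applies unchanged once we know that neither $t$ nor $u$ is in $Z$.

If $z\in Z$ and $x\in P$, then the $p$-element $z$ normalizes $\langle x\rangle$ and so acts trivially on $\langle x\rangle/\langle x^p\rangle$. Thus $[x,z]$ and $[z,x]$ lie in $\langle x^p\rangle$.

If $t\in Z$, it follows that $[u,t]\in\langle u^p\rangle\leq\Phi(D)$. As $t$ normalizes $\Phi(D)$, we get $w\in\Phi(D)$, which is false.

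Suppose that $u\in Z$. Then $[u,t]\in\langle t^p\rangle$ commutes with $t$, so $w\neq1$ forces $p=2$. Now $w=[u,t]=[u,ut]$ is a power of each of the elements $t^2$ and $(ut)^2=ut^2uw$ of $D$. Since $w$ is nontrivial in the elementary abelian $2$-group $D/\Phi(D)$, both elements are congruent to $w$ modulo $\Phi(D)$. But then
$$w\equiv ut^2uw\equiv u^2w^2\equiv1\pmod{\Phi(D)},$$
a contradiction.
\end{proof}

\begin{conclusion*}
Both theorems come from one dichotomy for a Sylow intersection $D<P$, with $Z=Z_{p-1}(P)$ or $Z=Z^*(P)$. If $D$ does not properly contain $Z$, then one of $u$ and $t$ can be placed in $Z$, and $[u,t;p-1]$ lies in $\Phi(D)$. If $D$ properly contains $Z$, then the Sylow subgroups meeting $P$ in $D$ are conjugate to $P$ under $C_G(D)$, and the commutator lies in their derived subgroups. In either case these Sylow subgroups contribute nothing to the transfer, and only the term belonging to $P$ remains.
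\end{conclusion*}

\begin{thebibliography}{9}

\bibitem{Alperin} J. L. Alperin, Sylow intersections and fusion, \textit{J. Algebra} \textbf{6} (1967), 222--241.

\bibitem{DGPS} A. D\'iaz, A. Glesser, S. Park and R. Stancu, Tate's and Yoshida's theorem on control of transfer for fusion systems, arXiv:1002.4343.

\bibitem{Hall} M. Hall, Jr., \textit{The Theory of Groups}, Macmillan, New York, 1959.

\bibitem{Harada} K. Harada, On Yoshida's transfer, \textit{Osaka J. Math.} \textbf{15} (1978), 637--646.

\bibitem{Isaacs} I. M. Isaacs, \textit{Finite Group Theory}, Graduate Studies in Mathematics 92, American Mathematical Society, Providence, RI, 2008.

\bibitem{Kizmaz} M. Y. K{\i}zmaz, A generalization of Hall-Wielandt theorem, \textit{J. Algebra} \textbf{543} (2020), 156--169. Theorem numbers refer to arXiv:1908.10709.

\bibitem{Yoshida} T. Yoshida, Character-theoretic transfer, \textit{J. Algebra} \textbf{52} (1978), 1--38.

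\end{thebibliography}

\end{document}
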